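# Subdivision relations for conical zeta values from the fundamental theorem of calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Paycha and Zhang proved that the linear relations among fractions attached to decorated smooth cones are exactly the subdivision relations, and deduced the double subdivision relations for conical zeta values. We give a short proof from first principles. Substituting $-\partial/\partial x_i$ for $z_i$ turns each fraction into integration over its cone. A Euclidean algorithm puts all the cones into one smooth fan, and a bump function then separates the terms. We also recover their presentation of simple fractions over any subfield of $\mathbb R$, and the equality of the spans of conical and Shintani zeta values.

## 1. Introduction

### 1.1 The main theorem

Vectors lie in $\mathbb R^n$, where $n$ may be enlarged at will. Put $L_v=v_1z_1+\dots+v_nz_n$ and $\mathbb N=\{0,1,2,\dots\}$.

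A *frame* is a linearly independent set $\sigma\subset\mathbb R^n$. It is *smooth* if it is part of a basis of $\mathbb Z^n$. Its closed cone $\langle\sigma\rangle$ and open cone $\sigma^\circ$ consist of the sums $\sum_{v\in\sigma}t_vv$ with all $t_v\ge0$ and all $t_v>0$, respectively. Let $w(\sigma)>0$ be the sum of the absolute values of the maximal minors of the matrix with columns $\sigma$. For the empty frame, both cones are $\{0\}$ and $w=1$.

A *subdivision* of a closed polyhedral cone $C$ is a finite set of closed polyhedral cones of the same dimension as $C$, with union $C$, any two of which meet in a common face. We say that frames subdivide $C$ if their closed cones do.

A *decorated cone* on $\sigma$ is a monomial $D=\prod_{v\in\sigma}[v]^{s_v}$ in commuting symbols $[v]$, with all $s_v\ge1$. Write $[\sigma]=\prod_{v\in\sigma}[v]$. Define a linear map by
$$\Phi(D)=\frac{w(\sigma)}{\prod_{v\in\sigma}L_v^{s_v}}.$$

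For a linear form $\ell$, let $\delta_\ell$ be the derivation with $\delta_\ell[v]=\ell(v)[v]^2$. These derivations commute. For $v\in\sigma$, let $v^*$ be a linear form equal to $1$ on $v$ and $0$ on the rest of $\sigma$. If frames $\tau_1,\dots,\tau_m$ subdivide $\langle\sigma\rangle$, the corresponding *algebraic subdivision* of $D$ is
$$D'=\sum_{j=1}^m\Big(\prod_{v\in\sigma}\frac{\delta_{v^*}^{\,s_v-1}}{(s_v-1)!}\Big)[\tau_j].\tag{1}$$
It is called smooth if all the $\tau_j$ are smooth.

**Theorem A** ([GPZ, Theorem 4.10]). *Let $\mathcal D$ be the $\mathbb Q$-vector space with basis the decorated cones on smooth frames in the nonnegative orthant. Let $W\subset\mathcal D$ be spanned by the differences $D-D'$, where $D'$ is a smooth algebraic subdivision of $D$. Then the kernel of $\Phi$ on $\mathcal D$ is $W$. Thus $\Phi$ identifies $\mathcal D/W$ with the span of the corresponding fractions.*

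We prove this in Sections 2–4. Sections 5 and 6 treat generators of arbitrary sign and the other three general theorems of [GPZ]:

- the presentation of simple fractions by arbitrary cones (Theorem B);
- the double subdivision relations (Theorem C);
- the equality of the spans of conical and Shintani zeta values (Theorem D).

### 1.2 Previous proofs

Theorem A requires a linear independence statement for fractions and a common smooth refinement of finitely many cones.

*Independence.* The proof in [GPZ] has four steps: an induction on dimension, a separation by degree, a separation by linear span, and an induction on the exponents (Lemmas 3.5, 3.6, 3.7 and 4.9). The sequel [GPZ2] builds on that work.

For undecorated cones of full dimension, Akopyan, Bárány and Robins [ABR] use a single induction on dimension, taking the pole along an extreme ray. Brion and Vergne [BV], following Jeffrey and Kirwan, identify fractions whose denominators span the space with Laplace transforms of piecewise polynomial functions; see also [DP2]. On that route, independence comes from inversion or uniqueness of the Laplace transform.

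*Refinement.* The construction in [GPZ, Proposition 2.2 and Lemma 2.3] uses a hyperplane arrangement, barycentric subdivision, and a quoted toric resolution of singularities. A more direct algorithm is due to De Concini and Procesi [DP1], and was simplified by De Concini and Gaiffi [DG, §4].

The shortest proof I can assemble from these sources combines [DG] with uniqueness of the multivariate Laplace transform.

### 1.3 What is new

The theorems are those of [GPZ]. The contribution is a proof that simplifies both halves of that assembled argument.

1. **Independence needs no induction, pole analysis or uniqueness theorem.** We let the ring of fractions act faithfully on smooth functions (Lemma 1). This handles all dimensions, linear spans and exponents at once. It also proves that the subdivision relations hold.
2. **Refinement terminates by one inequality.** We use the edge splitting of [DP1, DG], but rank edges by the single integer $\ell(a)-\ell(b)$. This removes the tie-breaking invariant and the case analysis attached to it in [DG].

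For Theorem D, a symmetric use of one linear dependence replaces the double induction in [GPZ, Proposition 5.15]. We also cover negative exponents.

Treating $1/\partial$ as an integral is Heaviside's operational calculus. Its multivariate form is familiar from the theory of truncated powers [Da, DP2]. The point here is that it gives the kernel of $\Phi$ directly.

No result of [GPZ] is used. Theorems A and C need only calculus and linear algebra. Theorems B and D also use the standard description of a finitely generated cone by linear inequalities.

## 2. Fractions as operators

Let $\sigma$ be a frame with span $E$. A change of basis of $E$ multiplies all maximal minors by the same determinant. Hence there is one Lebesgue measure $\lambda_E$ on $E$ for which the parallelotope of every basis $\tau$ has volume $w(\tau)$. For $E=0$ it is the unit mass.

Define the *density* of $D=\prod_{v\in\sigma}[v]^{s_v}$ to be the polynomial
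$$p_D=\prod_{v\in\sigma}\frac{(v^*)^{s_v-1}}{(s_v-1)!}\qquad\text{on }E.$$
The $v^*$ are coordinates on $E$. So $D\mapsto p_D$ extends to a linear isomorphism from the span of the decorated cones on $\sigma$ to the polynomials on $E$.

Fix a nonzero linear form $h$. Let $\mathcal E$ be the space of smooth functions on $\mathbb R^n$ that vanish on some half-space $\{h\ge c\}$. It contains all compactly supported smooth functions and is stable under translation and differentiation. If $\sigma\subset\{h>0\}$, put
$$\mu_D(f)=\int_{\langle\sigma\rangle}p_D\,f\,d\lambda_E\qquad(f\in\mathcal E).$$
The integral exists because $\langle\sigma\rangle\cap\{h\le c\}$ is compact. Extend $\mu$ linearly.

**Lemma 1.** *Let $F$ be a real linear combination of decorated cones with frames in $\{h>0\}$. Then $\Phi(F)=0$ if and only if $\mu_F=0$.*

*Proof.* Let $\mathbb R[z_1,\dots,z_n]$ act on $\mathcal E$ by $z_i\mapsto-\partial/\partial x_i$. The action is faithful, because $P(-\partial)f(0)=P(y)$ whenever $f(x)=e^{-x\cdot y}$ near $0$.

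The form $L_v$ acts as $-\partial_v$. If $h(v)>0$, the fundamental theorem of calculus shows that this operator has the two-sided inverse
$$I_vf(x)=\int_0^\infty f(x+tv)\,dt.$$
Here $I_vf\in\mathcal E$: locally in $x$ the integral is over a bounded interval, and it vanishes on $\{h\ge c\}$ if $f$ does.

All these operators commute, so the action extends to the localization $\mathbb R[z][L_v^{-1}:h(v)>0]$. It stays faithful, since a fraction acts as zero only if its numerator does.

Cauchy's formula for repeated integration gives
$$I_v^sf(x)=\int_0^\infty\frac{t^{s-1}}{(s-1)!}f(x+tv)\,dt.$$
Therefore
$$(\Phi(D)f)(x)=w(\sigma)\int_{\mathbb R_{>0}^{\sigma}}f\Big(x+\sum_v t_vv\Big)\prod_v\frac{t_v^{s_v-1}}{(s_v-1)!}\,dt=\mu_D\big(f(x+\cdot)\big).$$
By linearity, $\Phi(F)$ acts as zero exactly when $\mu_F=0$. ∎

**Corollary 2.** *Every algebraic subdivision (1), smooth or not, satisfies $\Phi(D')=\Phi(D)$ and has nonnegative coefficients.*

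*Proof.* On densities, $\delta_\ell$ is multiplication by $\ell$. Indeed, $\delta_\ell D=\sum_v s_v\ell(v)[v]D$ has density $\sum_v\ell(v)v^*p_D=\ell\,p_D$.

Since $[\tau_j]$ has density $1$, the $j$-th term of (1) has density $p_D$. The cones $\langle\tau_j\rangle$ cover $\langle\sigma\rangle$ and overlap in $\lambda_E$-null sets. Thus $\mu_{D'}=\mu_D$ for any $h$ positive on $\sigma$, and Lemma 1 applies.

The coefficients are nonnegative because $v^*(u)\ge0$ for all $u\in\tau_j\subset\langle\sigma\rangle$. ∎

So an algebraic subdivision rewrites one polynomial in the coordinates of each smaller cone. For example, $[e_1]^2[e_2]$ has density $x_1$. This is $t_1+t_2$ at the point $t_1e_1+t_2(e_1+e_2)$, and $t_2$ at the point $t_1e_2+t_2(e_1+e_2)$. The resulting identity is
$$\frac1{z_1^2z_2}=\frac1{z_1^2(z_1+z_2)}+\frac1{z_1(z_1+z_2)^2}+\frac1{z_2(z_1+z_2)^2}.$$

## 3. A common fan

By a *fan* we mean a finite set $\Sigma$ of frames, closed under taking subsets, whose open cones are pairwise disjoint and cover $\mathbb R^n$. Since $\langle\sigma\rangle=\bigsqcup_{\rho\subset\sigma}\rho^\circ$, any $\sigma,\tau\in\Sigma$ satisfy
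$$\langle\sigma\rangle\cap\langle\tau\rangle=\langle\sigma\cap\tau\rangle.\tag{2}$$

**Lemma 3** (cf. [DP1, DG]). *Given finitely many rational linear forms, there is a fan of smooth frames such that each form has constant sign ($+$, $0$ or $-$) on each open cone.*

*Proof.* Start with the coordinate fan, whose frames are the linearly independent subsets of $\{\pm e_1,\dots,\pm e_n\}$. Call a two-element frame of the fan an *edge*. To *split* an edge $\{a,b\}$, put $c=a+b$ and replace every frame $\rho\sqcup\{a,b\}$ by
$$\rho\cup\{a,c\},\qquad\rho\cup\{c\},\qquad\rho\cup\{c,b\}.$$
These frames are smooth. Their open cones partition the old one according to whether $t_a>t_b$, $t_a=t_b$ or $t_a<t_b$. The new collection is closed under subsets, so it is a fan. Splitting preserves any constancy of sign already achieved. It therefore suffices to treat one form $\ell$, which we scale to be integral.

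Call an edge $\{a,b\}$ *mixed* if $\ell(a)>0>\ell(b)$, and call the positive integer $\ell(a)-\ell(b)$ its *gap*. If no edge is mixed, then on each frame $\ell\ge0$ or $\ell\le0$, and we are done.

Otherwise split a mixed edge $\{a,b\}$ of largest gap $g$. We have
$$\ell(b)<\ell(c)<\ell(a).$$
Every new edge has the form $\{c,u\}$, where $\{a,b\}\cup\{u\}$ was a frame of the old fan. If $\{c,u\}$ is mixed, the inequality shows that its gap is smaller than that of an old mixed edge: $\{a,u\}$ if $\ell(u)<0$, and $\{u,b\}$ if $\ell(u)>0$.

So the split removes a mixed edge of gap $g$, and all new mixed edges have gap less than $g$. After finitely many splits the largest gap drops. Hence the process terminates. ∎

Say that a fan $\Sigma$ is *adapted* to a closed cone $C$ if $C$ is a union of open cones of $\Sigma$. In that case the frames in
$$\Sigma(C)=\{\tau\in\Sigma:\ \tau\subset C,\ |\tau|=\dim C\}$$
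subdivide $C$. Indeed, their closed cones meet in faces by (2). Their union is closed, and it is dense in $C$ because the remaining open cones in $C$ have smaller dimension.

A cone $\langle\sigma\rangle$ is defined by sign conditions on the coordinates in a basis extending $\sigma$. By Lemma 3, finitely many rational cones $\langle\sigma\rangle$ therefore have a common adapted smooth fan.

## 4. Proof of Theorem A

Corollary 2 gives $W\subset\ker\Phi$.

Conversely, let $F\in\mathcal D$ satisfy $\Phi(F)=0$. Choose a smooth fan $\Sigma$ adapted to all the cones occurring in $F$. Replace each decorated cone in $F$ by its algebraic subdivision along $\Sigma$. This gives $G\equiv F\pmod W$, with all frames in $\Sigma$ and in the orthant. As $\Phi(G)=0$, Lemma 1 with $h=x_1+\dots+x_n$ gives
$$\sum_{\sigma\in\Sigma}\int_{\langle\sigma\rangle}p_\sigma f\,d\lambda_{\operatorname{span}\sigma}=0\qquad\text{for all }f\in\mathcal E,\tag{3}$$
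where $p_\sigma$ is the density of the part of $G$ with frame $\sigma$.

Suppose $G\ne0$. Choose $\sigma$ maximal under inclusion with $p_\sigma\neq0$, and a point $x\in\sigma^\circ$ with $p_\sigma(x)\ne0$. By (2) and maximality, $x$ lies in no other closed cone $\langle\tau\rangle$ with $p_\tau\ne0$.

Take a smooth $f\ge0$ with $f(x)>0$, supported in a small ball about $x$. If the ball is small enough, it misses those other cones, and $p_\sigma$ has constant sign on its intersection with $\langle\sigma\rangle$. Then exactly one term of (3) is nonzero, a contradiction.

Hence $G=0$ and $F\in W$. ∎

## 5. Arbitrary signs and arbitrary cones

Definition 4.1 of [GPZ] places decorated cones in the first orthant, as we did, but some formulas there allow all of $\mathbb Z^n$. In that setting one must add the *sign relations*
$$[-v]^sM-(-1)^s[v]^sM,\tag{4}$$
where $[v]^sM$ is a decorated cone and $[v]$ does not divide $M$. They are needed because $[e_1]+[-e_1]\in\ker\Phi$, while a ray has no proper subdivision.

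**Theorem A′.** *For decorated cones on arbitrary smooth frames, $\ker\Phi$ is spanned by the smooth subdivision relations and the sign relations.*

*Proof.* The elements (4) lie in the kernel. Given $F\in\ker\Phi$, choose $h$ vanishing on none of the vectors occurring in $F$. Use (4) to move all these vectors into $\{h>0\}$, and apply the argument of Section 4 with this $h$. ∎

This flipping of generators is standard, and is also used in [ABR].

Now let $K\subset\mathbb R$ be a field. A *$K$-cone* is a closed cone generated by finitely many vectors of $K^n$. A *simple fraction* over $K$ is a fraction $1/\prod_{v\in\sigma}L_v$ with $\sigma\subset K^n$ a frame. Note that $\Phi([\sigma])$ depends only on $\langle\sigma\rangle$.

**Theorem B** ([GPZ, Theorem 3.10]).

1. *The assignment $\langle\sigma\rangle\mapsto\Phi([\sigma])$ extends uniquely to a linear map on the $K$-vector space with basis the $K$-cones that is additive under subdivision. Its image is the span of the simple fractions. Its kernel is the span $W_K$ of the cones containing a line and the differences $C-\sum_iC_i$ given by subdivisions into $K$-cones.*
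2. *For $K=\mathbb Q$, smooth cones already give the whole image. The relations among them are spanned by smooth subdivisions and the undecorated sign relations.*

*If only cones in the orthant are admitted, subdivision relations alone span the kernel in both parts.*

*Proof.* Lemma 3 holds for forms over $K$, with frames in $K^n$ in place of smooth frames. To see this, split a mixed edge at $c=\ell(a)b-\ell(b)a$ instead of $a+b$. Then $\ell(c)=0$, so each split reduces the number of mixed edges.

Every $K$-cone is defined by finitely many linear inequalities over $K$, by Fourier–Motzkin elimination [Z, Theorem 1.3]. So finitely many $K$-cones have a common adapted fan.

Define $\Phi(C)$ by summing over a subdivision of $C$ by frames. If $\{C_i\}$ is any subdivision of $C$ and $\Sigma$ is adapted to its members, then
$$\Sigma(C)=\bigsqcup_i\Sigma(C_i).\tag{5}$$
Given two subdivisions by frames, choose $\Sigma$ adapted to the members of both. By (5) and Corollary 2, both sums equal $\sum_{\tau\in\Sigma(C)}\Phi([\tau])$. Thus $\Phi(C)$ is well defined, and (5) shows that it is additive. Uniqueness and the description of the image follow from the definition.

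Suppose $C$ contains a line. The subspace $C\cap(-C)$ is defined over $K$, so it contains a nonzero $v\in K^n$. Then $C=\mathbb Rv\oplus C_0$, where $C_0$ is the projection of $C$ along $v$ to a coordinate hyperplane not containing $v$. If frames $\tau_j$ subdivide $C_0$, then the frames $\tau_j\cup\{v\}$ and $\tau_j\cup\{-v\}$ subdivide $C$. Their fractions cancel in pairs. Hence $W_K\subset\ker\Phi$.

Conversely, modulo $W_K$ every cone is a sum of cones $\langle\sigma\rangle$. The undecorated sign relations lie in $W_K$, because $\rho\cup\{v\}$ and $\rho\cup\{-v\}$ subdivide a cone containing a line. So the proof of Theorem A′, with a fan over $K$ and all exponents equal to $1$, gives $\ker\Phi\subset W_K$.

For part 2, use smooth fans throughout. For cones in the orthant, no sign change is needed. ∎

## 6. Zeta values

An *open rational cone* here means the relative interior $C$ of a nonzero $\mathbb Q$-cone in $\mathbb R^r_{\ge0}$. For $s\in\mathbb Z^r$ put
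$$\zeta^o(C;s)=\sum_{x\in C\cap\mathbb Z^r}\ \prod_{i:\,x_i\ne0}x_i^{-s_i}.$$
For nonzero $v_1,\dots,v_N\in\mathbb N^r$ and integers $s_i$, consider also
$$\sum_{m\in\mathbb Z_{>0}^r}\ \prod_{i=1}^NL_{v_i}(m)^{-s_i}.\tag{6}$$
When $D=\prod_i[v_i]^{s_i}$ is a decorated cone on a smooth frame, denote (6) by $\zeta^c(D)$.

The finite values of $\zeta^o$, of (6) and of $\zeta^c$ are the *conical*, *Shintani* and *linearly constrained* zeta values, respectively. Admitting the zero cone and $r=0$ would add the value $1$ to all three families. All terms are positive, so the sums may be rearranged freely.

Let $M\in GL_r(\mathbb Z)$ have nonnegative entries, and let $s\in\mathbb N^r$. Let $C$ be the open cone on the columns of $M$. Let $D=\prod_i[v_i]^{s_i}$, where the $v_i$ are the rows of $M$. Then $((C;s),D)$ is a *cone pair*, and $(C;s)$ is a *transpose* of $D$. (The matrices are called "orthonormal" in [GPZ], but the proofs and examples there use this larger class.)

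The map $m\mapsto Mm$ is a bijection $\mathbb Z_{>0}^r\to C\cap\mathbb Z^r$, and $(Mm)_i=L_{v_i}(m)$. Hence
$$\zeta^o(C;s)=\zeta^c(D).\tag{7}$$

**Theorem C** (double subdivision; [GPZ, Theorem 5.8]). *Let $((C;s),D)$ be a cone pair for which (7) is finite. Let $C=\bigsqcup_iC_i$ be a finite partition into open rational cones. Let $\sum_jc_jD_j$ be a smooth algebraic subdivision of $D$, written with distinct $D_j$ and nonzero $c_j$. Then each $D_j$ has a transpose $D_j^T$ in $\mathbb R^r$. For any choice of these,*
$$\sum_i\zeta^o(C_i;s)=\sum_jc_j\,\zeta^o(D_j^T),$$
*and every series in this identity converges.*

*Proof.* The frames of $D$ and of the $D_j$ are smooth and have the same span $E$. They are therefore bases of the lattice $E\cap\mathbb Z^r$, and have the same $w$. By Corollary 2, all $c_j>0$ and $\Phi(D)=\sum_jc_j\Phi(D_j)$. Divide by $w$ and sum over $m\in\mathbb Z_{>0}^r$. Together with (7), this gives
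$$\sum_i\zeta^o(C_i;s)=\zeta^o(C;s)=\zeta^c(D)=\sum_jc_j\,\zeta^c(D_j).$$
By positivity, every series here converges.

Since $\zeta^c(D_j)$ is finite, every variable occurs in its summand. So the sum $u$ of the vectors in the frame of $D_j$ has all coordinates positive. Extend that frame to a basis of $\mathbb Z^r$. Add large multiples of $u$ to the new vectors to make them nonnegative, and give them exponent $0$. This produces a transpose of $D_j$. By (7), every transpose in $\mathbb R^r$ has value $\zeta^c(D_j)$. ∎

**Theorem D** ([GPZ, Theorem 5.19]). *Conical, Shintani and linearly constrained zeta values span the same $\mathbb Q$-vector space.*

*Proof.* The construction of transposes above shows that every linearly constrained value is conical.

An open rational cone is defined by sign conditions on finitely many rational forms. By Lemma 3, it is a disjoint union of cones $\tau^\circ$ with $\tau\subset\mathbb N^r$ smooth. The lattice points of $\tau^\circ$ are the sums $\sum_{u\in\tau}m_uu$ with $m_u\in\mathbb Z_{>0}$. So every conical value is a sum of Shintani values.

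It remains to express a finite sum (6) by linearly constrained values. Each of the following steps uses only nonnegative rational coefficients, and so preserves convergence.

*Step 1: remove negative exponents.* The factors with $s_i<0$ multiply to a polynomial in $m$ with nonnegative integer coefficients. The identity
$$k\binom{k-1}{a}=(a+1)\left(\binom{k-1}{a}+\binom{k-1}{a+1}\right)$$
shows that this polynomial is a nonnegative integer combination of products $\prod_j\binom{m_j-1}{a_j}$. Now $\binom{m_j-1}{a_j}$ counts the ways to write $m_j$ as an ordered sum of $a_j+1$ positive integers. Replacing each $m_j$ by a sum of $a_j+1$ new summation variables therefore removes the numerator. We may thus assume that all $s_i\ge1$.

*Step 2: make the vectors independent.* If $v_1,\dots,v_N$ are dependent, write a dependence as
$$\sum_{i\in I}a_iv_i=\sum_{j\in J}b_jv_j=:u,$$
with $I,J$ disjoint and positive integer coefficients. Both sets are nonempty, because the $v_i$ are nonzero vectors of $\mathbb N^r$.

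Multiply the summand of (6) by $1=\sum_{i\in I}a_iL_{v_i}/L_u$ and expand. Repeat this on each term in which all the factors indexed by $I$ still occur. Each multiplication lowers their total exponent, so the process stops. Then do the same with $1=\sum_{j\in J}b_jL_{v_j}/L_u$.

Every resulting term has lost two of the $N$ listed forms and gained only $L_u$, which we list as a new form. By induction on $N$, we may assume that the vectors form a frame.

*Step 3: make the frame smooth.* Subdivide its cone by smooth frames using Lemma 3. Apply Corollary 2 and sum over $m$. The result is a nonnegative rational combination of linearly constrained values. ∎
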